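# A Birman–Murakami–Wenzl deformation of the Brauer algebra of type B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Liu proved that their Brauer algebra of type $\mathrm B_n$ is free of an explicit rank $f(n)$ over $\mathbb Z[\delta^{\pm1}]$, and that it is the symmetric subalgebra of the Brauer algebra of type $\mathrm D_{n+1}$. We lift this theorem to Birman–Murakami–Wenzl (BMW) algebras. We define a three-parameter deformation by generators and relations, and prove that it is free of rank $f(n)$ without inverting $\delta$. After a localization, a two-parameter subfamily embeds in the symmetric part of the BMW algebra of type $\mathrm D_{n+1}$. We also show that the obvious folding of that BMW algebra is not flat: generically it gives the whole algebra of invariants.

## 1. Introduction

Throughout, $n\ge2$ and
$$b_m=1\cdot3\cdots(2m-1),\qquad f(n)=2^{n+1}b_n-2^nn!+b_{n+1}-(n+1)!.$$
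In the diagram $\mathrm D_{n+1}$, nodes $1$ and $2$ are joined to node $3$, and $3,\dots,n+1$ form a path. The automorphism $\sigma$ exchanges $1$ and $2$.

### Previous results

Let $R_i,E_i$ be the generators of the Brauer algebra $\mathrm{Br}(\mathrm D_{n+1})$ of [CFW]. Let $\mathrm{SBr}(\mathrm D_{n+1})$ be the span of its $\sigma$-fixed monomials.

**Theorem (Cohen–Liu [CL]).** *The assignment $r_0\mapsto R_1R_2$, $e_0\mapsto E_1E_2$, $r_i\mapsto R_{i+2}$, $e_i\mapsto E_{i+2}$ $(i\ge1)$ defines an isomorphism $\phi:\mathrm{Br}(\mathrm B_n)\to\mathrm{SBr}(\mathrm D_{n+1})$. Both algebras are free of rank $f(n)$ over $\mathbb Z[\delta^{\pm1}]$.*

The other multiply laced Weyl types are treated in [CLY, Li]. Recently Liu and Luan [LL] determined when $\mathrm{Br}(\mathrm B_n)$ is semisimple over $\mathbb C$. All these results concern undeformed algebras.

Flat BMW deformations are known in types A, D and E [MW, CGW, CW]. Two kinds of BMW algebra are already attached to type B. The reduced and cyclotomic algebras of Häring-Oldenburg [HO] have rank $k^nb_n$ at level $k$, for admissible parameters [GH, WY]. Chen's algebras [Ch] are modelled on a different Brauer-type algebra. To my knowledge, no flat BMW deformation of $\mathrm{Br}(\mathrm B_n)$ has been constructed.

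### The algebra

Let $R_0=\mathbb Z[l^{\pm1},z,\delta]/(l-l^{-1}-z(\delta-1))$. This is a domain, because the defining polynomial is linear in $\delta$ with coprime coefficients.

The *BMW relations* of a simply laced graph involve invertible generators $g_i$ and generators $e_i$. Generators at distinct nonadjacent nodes commute, and
$$g_i-g_i^{-1}=z(1-e_i),\qquad g_ie_i=e_ig_i=l^{-1}e_i,\qquad e_i^2=\delta e_i.$$
For adjacent $i,j$,
$$g_ig_jg_i=g_jg_ig_j,\qquad g_ig_je_i=e_je_i=e_jg_ig_j,\qquad e_ie_je_i=e_i.$$

Let $\kappa$ be a further indeterminate, and put
$$Q=1-z\kappa,\qquad R=R_0[\kappa,Q^{-1}],\qquad \eta=\delta-\kappa(l+l^{-1}Q^{-1}).$$

**Definition.** $\mathrm{BMW}(\mathrm B_n)$ is the $R$-algebra with generators $g_i,e_i$ $(0\le i<n)$ and the following relations.

- **(B1)** The $g_i,e_i$ with $i\ge1$ satisfy the BMW relations of type $\mathrm A_{n-1}$. Those with $i\ge2$ commute with $g_0$ and $e_0$.
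- **(B2)** $(g_0-1)(g_0+Q)=0$.
- **(B3)** $g_0g_1g_0$ commutes with $g_1$ and $e_1$.
- **(B4)** $g_0xe_0=xe_0$ and $e_0xg_0=e_0x$ for $x\in\{1,g_1,e_1\}$.
- **(B5)** $e_0^2=\eta\delta e_0$, $\ e_0g_1e_0=\eta le_0$, $\ e_0e_1e_0=\eta e_0$.
- **(B6)** $e_1g_0e_1=e_1e_0e_1+\kappa(l+Q^{-1}g_0g_1g_0)e_1$.

As in [CL], each relation involves at most two nodes. The $g_i$ satisfy the braid relations of type $\mathrm B_n$. Setting all $e_i=0$ gives the Hecke algebra of type $\mathrm B_n$ with independent parameters $z$ and $Q$.

### New results

**Theorem A.** *$\mathrm{BMW}(\mathrm B_n)$ is free of rank $f(n)$ over $R$. Its specialization to $\mathbb Z[\delta^{\pm1}]$ at $l=1$, $z=\kappa=0$ is $\mathrm{Br}(\mathrm B_n)$.*

Thus the rank is $f(n)$ over every nonzero commutative $R$-algebra, including those with $\delta=0$ or of characteristic $2$.

For the embedding, let $\Lambda$ be the localization of the domain
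$$\mathbb Z[q^{\pm1},l^{\pm1},\delta^{\pm1}]\big/\big(l-l^{-1}-(q-q^{-1})(\delta-1)\big)$$
at all elements $1+l^aq^b$ with $a,b\in\mathbb Z$. Its fraction field is $K=\mathbb Q(q,l)$. For $\mathfrak m=(q-1,l-1)$ we have $\Lambda/\mathfrak m=\mathbb Z[\frac12,\delta^{\pm1}]$. Map $R$ to $\Lambda$ by $z\mapsto q-q^{-1}$, $\kappa\mapsto0$.

Let $D$ be the BMW algebra of type $\mathrm D_{n+1}$ over $\Lambda$, with generators $G_i,E_i$. By [CGW, Theorem 1.1], or [MW] when $n=2$, it is free of rank
$$d(n)=(2^{n+1}+1)b_{n+1}-(2^n+1)(n+1)!.$$
Its reduction modulo $\mathfrak m$ is $\mathrm{Br}(\mathrm D_{n+1})[\frac12]$.

**Theorem B.**

1. *There is $\gamma\in D$, with $\gamma\equiv G_1G_2$ modulo $\mathfrak m$, such that*
$$g_0\mapsto\gamma,\qquad e_0\mapsto E_1E_2,\qquad g_i\mapsto G_{i+2},\qquad e_i\mapsto E_{i+2}\quad(i\ge1)$$
*defines an injective homomorphism $\mathrm{BMW}(\mathrm B_n)\otimes_R\Lambda\to D$. Its reduction modulo $\mathfrak m$ is $\phi$.*
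2. *After inverting one further element of $1+\mathfrak m$, one can choose $\gamma$ so that the image lies in $D^\sigma$ and is a free direct summand of rank $f(n)$.*

So only the image of $g_0$ needs a correction. The next theorem describes what happens without it.

**Theorem C.** *The elements $G_1G_2,G_3,\dots,G_{n+1}$ generate the full fixed algebra $(D\otimes K)^\sigma$. Its dimension is $\frac12(d(n)+f(n))$.*

These elements are the images of the generators of the Artin group of type $\mathrm B_n$ under Crisp's embedding [Cr]. For $n=2,3$ the dimension is $65,921$, whereas $f(n)=25,273$.

The freeness in Theorem A is proved independently of the Cohen–Liu theorem. Theorems B and C use that theorem at $q=l=1$. Section 6 explains why (B2) is quadratic rather than cubic.

## 2. Tools

A product of subsets of an algebra denotes the linear span of the products.

### Type A relations

For adjacent $i,j$, the BMW relations give
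$$g_ig_je_i=e_je_i,\quad g_ie_je_i=g_j^{-1}e_i,\quad e_ig_je_i=le_i,\quad e_ie_je_i=e_i.\tag{1}$$
Given elements satisfying the type A relations, let $M_k$ be the unital subalgebra generated by the $g_i,e_i$ with $i\ge k$. The standard reduction of Birman and Wenzl [BW], valid over any base ring, is
$$M_k=M_{k+1}\{1,g_k,e_k\}M_{k+1}.\tag{2}$$
Hence $M_{k+1}e_k=M_{k+2}\{1,g_{k+1},e_{k+1}\}e_kM_{k+2}$. By (1), this space is stable under left multiplication by $g_k$ and $e_k$. Together with the mirror argument, this gives
$$M_ke_k=M_{k+1}e_k,\qquad e_kM_k=e_kM_{k+1},\qquad e_kM_ke_k\subseteq M_{k+2}e_k.\tag{3}$$

Call an invertible element $X$ *affine* if it commutes with $M_2$ and $Xg_1Xg_1=g_1Xg_1X$. Put $X_1=X$ and $X_{i+1}=g_iX_ig_i$. These Jucys–Murphy elements commute with each other, and $X_j$ commutes with $g_i,e_i$ for $j\ne i,i+1$. For $g_i$ this is a standard consequence of the braid relations. For $e_i$ it follows from $g_ig_je_i=e_jg_ig_j$. Moreover,
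$$e_{i+1}e_iX_{i+2}=e_{i+1}(e_ig_{i+1}g_i)X_ig_ig_{i+1}=X_ie_{i+1}g_ig_{i+1}=X_ie_{i+1}e_i.\tag{4}$$

### Three cited results

The *level-two cyclotomic BMW algebra* on $m$ strands is generated by type $\mathrm A_{m-1}$ BMW generators and an affine element $\tilde X$, subject to
$$\tilde X^2=p_1\tilde X+p_0,\qquad \tilde Xg_1\tilde Xe_1=e_1\tilde Xg_1\tilde X=le_1,\qquad e_1\tilde Xe_1=\omega e_1.$$
Here $p_0,p_1,\omega$ are scalars and $p_0$ is a unit. Level one means the ordinary BMW algebra. Put $\nu(m,t)=m!/(2^tt!(m-2t)!)$. Counting Brauer diagrams gives
$$\sum_{t\ge1}\nu(m,t)^2(m-2t)!=b_m-m!.\tag{5}$$

**(F1)** [MW]. The ordinary BMW algebra on $m$ strands is the Kauffman tangle algebra, and is free of rank $b_m$. Its quotient by the $e_i$ is the Hecke algebra, of rank $m!$.

**(F2)** [WY, §3, in particular Lemmas 3.6 and 3.7]. Let $C$ have level $k\in\{1,2\}$, $m$ strands and arbitrary parameters. Let $C_j$ be the subalgebra on the first $j$ strands, with $C_0$ the scalars. Put $P_t=e_{m-1}e_{m-3}\cdots e_{m-2t+1}$. There is a set $\mathcal D_t$ of $k^t\nu(m,t)$ words in the generators and their inverses such that
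$$CP_t=\sum_{d\in\mathcal D_t}dP_tC_{m-2t}.$$

The right side is the left ideal $V_{m,t}\widetilde{\mathscr B}^k_{m-2t}$ of [WY]. That paper assumes $z=q-q^{-1}$ for a unit $q$. This can be arranged by a finite free extension of scalars, and the equality descends by faithful flatness. For the same reason, (F2) applies when the displayed normalization of $\tilde X$ is reached only after rescaling by the square root of a unit.

**(F3)** [GH, WY]. Over an algebraically closed field with $z\delta\ne0$, the level-two algebra has dimension $2^mb_m$, provided that
$$l/p_0-p_0/l=z,\qquad z\omega=lp_1(1+p_0^{-1}).\tag{6}$$
These are the Wilcox–Yu admissibility conditions at level two; see [G, Theorem 3.3].

## 3. Proof of Theorem A

Write $A=\mathrm{BMW}(\mathrm B_n)$, and put
$$J=Ae_0A,\qquad \bar A=A/J,\qquad I=\bar Ae_1\bar A.$$
The quotient $\bar A/I$ is the Hecke algebra of type $\mathrm B_n$, which is free of rank $2^nn!$. We bound $J$ and $I$ from above over $R$, and then from below over a field. These layers correspond to the ordinary ideal and the two coloured quotients used in [LL] for the undeformed algebra.

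The relations are invariant under reversal of words. So $A$ has an anti-involution $*$ fixing the generators.

### 3.1. The ideal $J$

**Lemma 1.** *$J$ is spanned by $b_{n+1}-(n+1)!$ elements.*

*Proof.* By (2), (B1), (B4) and (B5), $g_0$ acts as the identity on $M_1e_0$, and $e_0M_1e_0\subseteq M_2e_0$. Thus $Ae_0=M_1e_0$. Applying $*$ gives $e_0A=e_0M_1$, so $J=M_1e_0M_1$.

Let $\mathfrak B$ be the ordinary BMW algebra over $R$ on $n+1$ strands, with nodes $0,\dots,n-1$. Write $\hat e$ for its $e$-generator at node $0$, and $\mathfrak B_k$ for the subalgebra on the nodes $\ge k$.

The map $x\mapsto x\hat e$ from the BMW algebra on the last $n$ strands to $\mathfrak B$ is injective, because closing the leftmost strand of $x\hat e$ returns $x$. In particular, $\mathfrak B_1$ is the BMW algebra on $n$ strands, and it maps onto $M_1$. Also $\mathfrak B\hat e=\mathfrak B_1\hat e$ by (3).

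For $1\le t\le(n+1)/2$, put $F_t=e_2e_4\cdots e_{2t-2}$, with $F_1=1$. Apply (F2) at level one, with the nodes in reverse order. This gives
$$\mathfrak B\hat eF_t=\sum_d d\,\hat eF_t\mathfrak B_{2t},$$
with $\nu(n+1,t)$ elements $d$. Since $\mathfrak B\hat e=\mathfrak B_1\hat e$, we may take them in $\mathfrak B_1$. Now $\hat e$ commutes with $F_t$ and $\mathfrak B_{2t}$, so we can move it to the right and cancel it. Passing to $A$, we get $M_1F_t=\sum_d dF_tM_{2t}$.

Put $J_t=M_1e_0F_tM_1$, with $J_t=0$ for $t>(n+1)/2$. The last equality and its image under $*$ give
$$J_t=\sum_d d\,e_0F_tM_1=\sum_{d,d'}d\,e_0F_tM_{2t}\,d'^*.$$
Modulo the ideal generated by its $e_i$, the algebra $M_{2t}$ is spanned by $(n+1-2t)!$ elements. That ideal is zero or generated by $e_{2t}$, so it contributes only elements of $J_{t+1}$. Hence $J_t/J_{t+1}$ is spanned by $\nu(n+1,t)^2(n+1-2t)!$ elements. Since $J_1=J$, the lemma follows from (5). ∎

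### 3.2. The ideal $I$

In $\bar A$, put $X=g_0$ and $Y=Q^{-1}Xg_1X$. Then $X$ is affine, $Y$ commutes with $g_1$ and $e_1$, and
$$QX^{-1}=X-z\kappa,\qquad e_1Xe_1=\kappa(l+Y)e_1.\tag{7}$$
In a cyclotomic BMW algebra, $Ye_1$ is a scalar multiple of $e_1$. That is not imposed here. The next lemma lets us treat $Y$ as a scalar in a quadratic extension of $R$.

**Lemma 2.** *We have $(Y-Y^{-1}-z)e_1=0$, and $Y$ commutes with every element of $e_1\bar Ae_1$.*

*Proof.* From $g_1X=QX^{-1}Y$, $\ Qg_1^{-1}X^{-1}=XY^{-1}$ and (7), we obtain
$$g_1Xe_1=(X-z\kappa)Ye_1,\qquad g_1^{-1}Xe_1=XY^{-1}e_1+z\kappa le_1.\tag{8}$$
The difference of the left sides is
$$z(1-e_1)Xe_1=zXe_1-z\kappa(l+Y)e_1.$$
Comparing with the right sides gives $X(Y-Y^{-1}-z)e_1=0$. This proves the first claim.

Let $N$ be the centralizer of $\{Y,e_1\}$ in $\bar A$. It contains $Y^{\pm1}$, $M_3$ and $X_3^{\pm1}$. (If $n=2$, omit all terms involving $g_2$, $e_2$ or $X_3$.) Put
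$$V=M_1e_1N+M_1Xe_1N.$$
We claim that for $x\in\operatorname{span}\{1,g_2,e_2\}=\operatorname{span}\{1,g_2^{-1},e_2\}$,
$$e_1Xxe_1\in e_1N,\qquad Yxe_1\in V.\tag{9}$$
For $x=1$, use (7) and $Ye_1=e_1Y$. For the other cases, note that
$$g_2^{-1}XX_3=Xg_1Xg_1g_2=QYg_1g_2=Qg_1Yg_2.$$
Together with (1) and (4), this gives
$$e_1Xe_2e_1=e_1X_3,\qquad e_1Xg_2^{-1}e_1=Qe_1YX_3^{-1},$$
$$QYe_2e_1=g_2^{-1}Xe_1X_3,\qquad QYg_2e_1=g_1^{-1}g_2^{-1}Xe_1X_3.$$
These prove (9).

Next we show that $V$ is a left ideal. It suffices to prove $XV\subseteq V$. By (3), $XM_1e_1=M_2Xe_1\subseteq V$. By two applications of (2), $XM_1Xe_1$ is spanned by the spaces
$$M_2\,(XwXxe_1)\,M_3,\qquad w\in\{1,g_1,e_1\},\quad x\in\{1,g_2,e_2\}.$$
For $w=1$ these lie in $V$ by (B2). For $w=g_1$ and $w=e_1$ they lie in $V$ by (9). So $V$ is a left ideal, and $\bar Ae_1\subseteq V$.

Finally, (2), (3) and (9) give
$$e_1M_1e_1\subseteq e_1M_3,\qquad e_1M_1Xe_1=e_1XM_2e_1\subseteq e_1N.$$
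Hence $e_1\bar Ae_1\subseteq e_1V\subseteq e_1N$, and $Y$ centralizes this space. ∎

Let $S$ be a commutative $R$-algebra with an element $y$ satisfying $y^2=zy+1$. Define
$$C(S,y)=(\bar A\otimes_RS)\big/\big((Y-y)e_1\big).$$
Adjoin $\mu$ with $\mu^2=Qy/l$, and put $\tilde X=X/\mu$. The presentation of $C(S,y)$ then becomes that of the level-two cyclotomic BMW algebra, with
$$p_0=l/y,\qquad p_1=z\kappa/\mu,\qquad \omega=\kappa(l+y)/\mu.$$
These parameters satisfy (6), since $l/p_0-p_0/l=y-y^{-1}=z$ and $lp_1(1+p_0^{-1})=z\kappa(l+y)/\mu$.

**Lemma 3.** *$I$ is spanned by $2^{n+1}(b_n-n!)$ elements.*

*Proof.* Take $S=R[y]/(y^2-zy-1)=R\oplus Ry$ and $C=C(S,y)$. By Lemma 2, $\bar Ae_1$ is a left $C$-module, on which $y$ acts as right multiplication by $Y$.

Choose a braid $\beta$ with $e_{n-1}=\beta e_1\beta^{-1}$, and put $Y'=\beta Y\beta^{-1}$. Right multiplication by $\beta^{-1}$ transports the module structure to $\bar Ae_{n-1}$. There $y$ acts as right multiplication by $Y'$.

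For $j\ge1$, let $\bar A_j$ be generated by $X$ and the $g_i,e_i$ with $1\le i<j$. Let $\bar A_0$ be the scalars. For $1\le t\le n/2$, put
$$P_t=e_{n-1}e_{n-3}\cdots e_{n-2t+1},\qquad H_t=P_t\bar A_{n-2t}\{1,Y'\}.$$
Note that $P_t$ commutes with $\bar A_{n-2t}$. We claim that
$$\bar AP_t\subseteq\sum_{d\in\mathcal D_t}dH_t,\qquad|\mathcal D_t|=2^t\nu(n,t).\tag{10}$$

If $n=2$, this holds with $\mathcal D_1=\{1,X\}$, by (7), (8) and Lemma 2. Suppose $n\ge3$, and let $u\in\bar A$. By (F2), there is an identity in $C$ of the form
$$uP_t=\sum_d d\,(a_d+ya_d')P_t,\qquad a_d,a'_d\in\bar A_{n-2t}.$$
Apply both sides to the vector $e_{n-2}e_{n-1}\in\bar Ae_{n-1}$. Since $P_te_{n-2}e_{n-1}=P_t$, we obtain (10).

Put $I_t=\bar AP_t\bar A$, with $I_t=0$ for $t>n/2$. Then $I_1=I$. Since $H_t\subseteq P_t\bar A$, the inclusion (10) and its image under $*$ give
$$I_t=\sum_d dP_t\bar A=\sum_{d,d'}dH_t^*d'^*.$$
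Modulo its $e_i$, the algebra $\bar A_{n-2t}$ is a quotient of the Hecke algebra of type $\mathrm B_{n-2t}$. So modulo $I_{t+1}$, the space $H_t^*$ is spanned by $2\cdot2^{n-2t}(n-2t)!$ elements. Hence $I_t/I_{t+1}$ is spanned by $2^{n+1}\nu(n,t)^2(n-2t)!$ elements. Now sum over $t$ using (5). ∎

By Lemmas 1 and 3, $A$ is spanned by
$$\big(b_{n+1}-(n+1)!\big)+2^{n+1}(b_n-n!)+2^nn!=f(n)$$
elements.

### 3.3. Linear independence

Extend scalars to an algebraic closure $\mathbb F$ of the fraction field of $R$. In this subsection, $J$ and $I$ denote the corresponding ideals over $\mathbb F$.

There is a homomorphism $\pi:A\to\mathfrak B$ with $g_0\mapsto1$ and $e_0\mapsto\eta\hat e$, fixing the other generators. Relations (B1)–(B5) follow from the BMW relations and (1). Relation (B6) becomes $\delta=\eta+\kappa(l+l^{-1}Q^{-1})$, which is the definition of $\eta$. As $\eta\ne0$, equation (3) gives $\pi(J)=\mathfrak B_1\hat e\mathfrak B_1=\mathfrak B\hat e\mathfrak B$. By (F1),
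$$\dim J\ge b_{n+1}-(n+1)!.$$

Let $y_+\ne y_-$ be the roots of $y^2-zy-1$, and put $C^\pm=C(\mathbb F,y_\pm)$. Both are quotients of $\bar A\otimes\mathbb F$. By (F3), the ideal $I^\pm=C^\pm e_1C^\pm$ has dimension $2^n(b_n-n!)$. The element $(Y-y_\mp)e_1\in I$ maps to a nonzero multiple of $e_1$ in $C^\pm$, and to zero in $C^\mp$. Thus $I$ maps onto $I^+\oplus I^-$, and
$$\dim I\ge2^{n+1}(b_n-n!).$$

Adding the Hecke quotient gives $\dim(A\otimes\mathbb F)\ge f(n)$. Since $R$ is a domain, the spanning set of $f(n)$ elements is an $R$-basis.

### 3.4. Specialization

Put $l=1$ and $z=\kappa=0$, invert $\delta$, and write $r_i$ for $g_i$. Then $Q=1$ and $\eta=\delta$, and the type A relations become the usual Brauer relations. The remaining relations are those of [CL, Definition 2.1], with one difference. That definition has $r_0e_1r_0e_1=e_1e_0e_1$ in place of our two relations
$$e_1r_0e_1=e_1e_0e_1,\qquad r_0e_1e_0=e_1e_0.$$
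Our two relations imply theirs. Conversely, both hold in $\mathrm{Br}(\mathrm B_n)$ by [CL, Lemma 2.2]. This proves Theorem A. ∎

## 4. Proof of Theorem B

Form the crossed product $\hat D=D\oplus D\tau$, where $\tau^2=1$ and $\tau u\tau=\sigma(u)$. This is the algebraic form of the pole of order two in [CGW2]. Since $\tau G_2\tau=G_1$, the element $\tau$ is affine for the type A chain $G_2,\dots,G_{n+1}$. We will construct $\gamma$ from the "sign" of a Jucys–Murphy element.

**Lemma 4.** *$\sigma$ fixes the ideal $\Theta=DE_1E_2D$ pointwise.*

*Proof.* Put $v=E_1E_2$. For $k\ge3$, let $D_k$ be the subalgebra on the nodes $\ge k$. By (2), $D_3v=D_4\{1,G_3,E_3\}vD_4$. By (1), this space is stable under left multiplication by $G_j$ and $E_j$ for $j=1,2$. So $Dv=D_3v$, and likewise $vD=vD_3$. Hence $\Theta=D_3vD_3$, which $\sigma$ fixes pointwise. ∎

The next lemma uses the rank-two eigenvalue argument familiar from the Okounkov–Vershik method.

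**Lemma 5.** *Let type A BMW generators $g_i,e_i$ and an affine element $X$ act on a finite-dimensional space $V$ over $\bar K$. Let $\Gamma\le\bar K^\times$ be a subgroup containing $q^2$ and all eigenvalues of $X_1$ and $X_1X_2$. Then $\Gamma$ contains all eigenvalues of every $X_i$.*

*Proof.* The element $Z_i=X_iX_{i+1}$ commutes with $g_i$. It also commutes with $e_i$, which over $K$ is a Laurent polynomial in $g_i$. By (4),
$$Z_{i+1}e_{i+1}e_i=X_i^{-1}e_{i+1}e_iX_{i+2}Z_i=e_{i+1}e_iZ_i.$$
So the bijection $e_{i+1}:e_iV\to e_{i+1}V$ intertwines $Z_i$ with $Z_{i+1}$. Therefore the eigenvalues of $Z_i$ on $e_iV$ lie in $\Gamma$ for all $i$.

Assume the claim for $X_i$, and let $\beta$ be an eigenvalue of $X_{i+1}$. Choose $v\ne0$ with $X_{i+1}v=\beta v$ and $X_iv=\alpha v$. Then $\alpha\in\Gamma$.

If $e_iv\ne0$, then $\alpha\beta$ is an eigenvalue of $Z_i$ on $e_iV$, so $\beta\in\Gamma$.

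If $e_iv=0$, then
$$X_ig_iv=g_i^{-1}X_{i+1}v=\beta g_iv-z\beta v.$$
When $g_iv$ and $v$ are independent, this shows that $\beta$ is an eigenvalue of $X_i$. Otherwise $g_iv=qv$ or $g_iv=-q^{-1}v$, and $\beta=q^{\pm2}\alpha$. In both cases $\beta\in\Gamma$. ∎

### The sign element

Put
$$c=G_2G_3\cdots G_{n+1},\qquad \Pi=c\,G_{n+1}\cdots G_3G_2,\qquad L=\Pi\tau,\qquad \tau'=c\tau c^{-1}=G_2\tau G_2^{-1}.$$
Conjugation by $c$ sends $G_i,E_i$ to $G_{i+1},E_{i+1}$ for $2\le i\le n$. For the chain $G_2,\dots,G_{n+1}$, the elements $c^{-1}Lc$ and $c^{-1}\Pi c$ are the last Jucys–Murphy elements for $X=\tau$ and $X=1$, respectively. In particular, $L$ commutes with $\tau'$ and with all $G_i,E_i$ for $i\ge3$.

Each $G_i$ satisfies
$$(G_i-q)(G_i+q^{-1})(G_i-l^{-1})=0.\tag{11}$$
Let $\mathcal G=\{l^aq^b:a,b\in\mathbb Z\}$. Apply Lemma 5 to the regular module $\hat D\otimes\bar K$. For $X=1$ we have $X_1X_2=G_2^2$, so the eigenvalues of $\Pi$ lie in $\mathcal G$. For $X=\tau$ we have $X_1X_2=G_1G_2$, so the eigenvalues of $L$ lie in $\pm\mathcal G$.

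Since $\hat D$ is free over $\Lambda$, there is therefore a polynomial $p(t)=\prod_j(t-\alpha_j)$, with all $\alpha_j\in\mathcal G$ and repetitions allowed, such that
$$p(\Pi)=0,\qquad p(L)p(-L)=0\qquad\text{in }\hat D.$$
Every $\alpha_j+\alpha_k$ is a unit of $\Lambda$. Hence $p(t)$ and $p(-t)$ are comaximal in $\Lambda[t]$. Choose $s\in\Lambda[t]$ with
$$s\equiv1\pmod{p(t)},\qquad s\equiv-1\pmod{p(-t)}.$$
Replacing $s(t)$ by $\frac12(s(t)-s(-t))$, we may assume that $s$ is odd. Put $T=s(L)$. It has the following properties.

**(a)** $T^2=1$ and $T\in D\tau$. Also $T$ commutes with $\tau'$ and with $G_i,E_i$ for $i\ge3$. All this is immediate from the construction.

**(b)** $T\equiv\tau$ modulo $\mathfrak m$. Indeed $G_i^2\equiv1$, so $L\equiv\tau$. Moreover $s(\tau)=s(1)\tau$, and $s(1)\equiv s(\alpha_1)=1$.

**(c)** For $w\in\Theta$, each of $Tw$, $wT$, $\tau'w$, $w\tau'$ equals $\tau w=w\tau$.

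To prove (c), recall from Lemma 4 that $\tau$ commutes with every element of the ideal $\Theta$. By induction, $L^kw=\Pi^kw\tau^k$. Hence $Tw=s(\Pi)w\tau=w\tau$. Also $\tau'w=G_2\tau(G_2^{-1}w)=w\tau$. The other two cases are symmetric.

### The relations

Put $\gamma=\tau'T\in D$. By (b), $\gamma\equiv G_2\tau G_2\tau=G_1G_2$ modulo $\mathfrak m$. We check (B1)–(B6), where now $\kappa=0$, $Q=1$ and $\eta=\delta$.

Relations (B1) and (B2) follow from (a) and the formula $\tau'=G_2\tau G_2^{-1}$. Relation (B4) follows from (c), which gives $\gamma w=w=w\gamma$ for $w\in\Theta$. Relation (B5) follows from (1) and $E_j^2=\delta E_j$.

For (B3), we have
$$\gamma G_3\gamma=\tau'G_3\tau'=c\,\tau G_2\tau\,c^{-1}=cG_1c^{-1}.$$
This commutes with $cG_2c^{-1}=G_3$ and with $cE_2c^{-1}=E_3$.

For (B6), properties (a) and (c) give
$$E_3\gamma E_3=c\,E_2\tau E_2\,c^{-1}T=(cE_1E_2c^{-1})\gamma=cE_1E_2c^{-1}=G_2G_3E_2E_1G_3^{-1}G_2^{-1}.$$
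Since $G_2G_3E_2=E_3E_2$ and $E_2G_3^{-1}G_2^{-1}=E_2E_3$, this equals $E_3E_1E_2E_3$.

We thus have a homomorphism $\Phi:A\otimes\Lambda\to D$ which reduces to $\phi$.

### Injectivity

By the Cohen–Liu theorem, $\phi$ is injective and its image is spanned by part of a monomial basis. So $\phi$ has a linear left inverse. As $D$ is free, this lifts to a linear map $\rho:D\to A\otimes\Lambda$.

By Theorem A, $A\otimes\Lambda$ is free. Hence $\Delta_1=\det(\rho\Phi)$ is defined, and it lies in $1+\mathfrak m$. Since $\Lambda$ is a domain, $\Phi$ is injective. It splits once $\Delta_1$ is inverted. This proves part 1.

### Invariance

Put $U=\frac12(1+\tau T)\in D$. By (b), $U\equiv1$ modulo $\mathfrak m$. So the determinant $\Delta_2$ of left multiplication by $U$ on $D$ lies in $1+\mathfrak m$. Invert $\Delta_1\Delta_2$. Then $U$ is a unit, and
$$UT=\tfrac12(T+\tau)=\tau U.$$

By (a) and (c), the image of $\Phi$ commutes with $T$. Its conjugate by $U$ therefore commutes with $\tau$, and so lies in $D^\sigma$. This conjugate is again a direct summand of $D$, and hence of $D^\sigma$.

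By (a) and (c) again, $U$ commutes with $E_1E_2$ and with $G_i,E_i$ for $i\ge3$. So the conjugation only replaces $\gamma$ by $U\gamma U^{-1}$, which has the same reduction. This proves part 2. ∎

## 5. Proof of Theorem C

We first work in $\mathrm{Br}(\mathrm D_{n+1})$. Let $\mathcal S$ be the monoid of $\sigma$-fixed monomials.

**Lemma 6.** *Every monomial has the form $a$, $aR_2b$ or $aE_2b$, with $a,b\in\mathcal S$.*

*Proof.* Use the usual roots, with $\alpha_1=\varepsilon_2+\varepsilon_1$ and $\alpha_2=\varepsilon_2-\varepsilon_1$. Then $\sigma$ changes the sign of $\varepsilon_1$. Let $W$ be the Weyl group.

By [CFW], there are elements $E_\beta=E_{-\beta}$, indexed by roots, with $E_{\alpha_i}=E_i$ and $wE_\beta w^{-1}=E_{w\beta}$. The elements $E_\beta,E_{\beta'}$ commute if $\beta\perp\beta'$. If $(\beta,\beta')=\pm1$, then $E_{\beta'}E_\beta=R_\beta R_{\beta'}E_\beta$.

Write the monomial as $\delta^kwE_{\beta_1}\cdots E_{\beta_t}$, with $w\in W$ and $t$ minimal. The $\beta_i$ are mutually orthogonal. Otherwise a closest nonorthogonal pair could be commuted together and shortened.

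Suppose two of the $\beta_i$ involve $\varepsilon_1$. Up to sign they are $\varepsilon_j\pm\varepsilon_1$ for some $j$. The monomial then lies in the ideal generated by $E_1E_2$, so it is in $\mathcal S$ by Lemma 4, reduced modulo $\mathfrak m$.

We may therefore assume that at most one $\beta_i$ involves $\varepsilon_1$. The other factors $E_{\beta_i}$ lie in $\mathcal S$. The group $W^\sigma$ is the stabilizer of the first coordinate axis, and it is transitive on the other axes. Hence $W=W^\sigma\cup W^\sigma R_2W^\sigma$. Up to factors from $\mathcal S$ on both sides, the monomial is thus $1$, $R_2$, $E_\beta$ or $R_2E_\beta$, where $\beta=\varepsilon_j\pm\varepsilon_1$.

The last case reduces to the third. If $j=2$, use $R_2E_2=E_2$ and $R_2E_1=(R_1R_2)E_1$. If $j\ge3$, put $\beta'=R_2\beta$. Then $E_{\beta'}\in\mathcal S$ and
$$E_{\beta'}E_\beta=R_\beta R_{\beta'}R_\beta E_\beta=R_2E_\beta.$$
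Finally, $E_\beta$ is $W^\sigma$-conjugate to $E_2$, because $n\ge2$. ∎

**The dimension.** Representatives of the $\delta^{\mathbb Z}$-orbits of monomials form a basis of $\mathrm{Br}(\mathrm D_{n+1})$. Since $\sigma^2=1$, a $\sigma$-stable orbit is fixed pointwise. The trace of $\sigma$ is therefore the rank of $\mathrm{SBr}(\mathrm D_{n+1})$, namely $f(n)$.

The trace of the involution $\sigma$ on $D$ is an integer, and it reduces to $f(n)$ modulo $\mathfrak m$. So it equals $f(n)$, and $(D\otimes K)^\sigma$ has dimension $r=\frac12(d(n)+f(n))$.

**Generation.** Let $\mathcal A\subseteq D^\sigma$ be the $\Lambda$-subalgebra generated by
$$G_1G_2,\quad E_1E_2,\quad G_1+G_2,\quad E_1+E_2,\quad G_i,\ E_i\quad(i\ge3).$$
The invariants of $D/\mathfrak mD$ have rank $r$, and are spanned by the elements $x+\sigma(x)$ with $x$ a monomial. By Lemma 6, these have the form
$$2a,\qquad a(R_1+R_2)b\qquad\text{or}\qquad a(E_1+E_2)b,\qquad a,b\in\mathcal S.$$
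Since $\mathcal S$ lies in the image of $\phi$, the algebra $\mathcal A$ maps onto these invariants.

Choose $r$ elements of $\mathcal A$ with linearly independent reductions. Some $r\times r$ minor of their coordinate matrix is nonzero modulo $\mathfrak m$, so they are independent over $K$. Thus $K\mathcal A=(D\otimes K)^\sigma$.

Over $K$, each $E_i$ is a polynomial in $G_i$. By (11), the commuting elements $G_1,G_2$ are simultaneously diagonalizable, with eigenvalues among $q,-q^{-1},l^{-1}$. The six products
$$q^2,\quad q^{-2},\quad l^{-2},\quad-1,\quad ql^{-1},\quad-q^{-1}l^{-1}$$
are distinct. By interpolation, every symmetric polynomial in $G_1,G_2$ is a polynomial in $G_1G_2$. So $K\mathcal A$ is generated by $G_1G_2,G_3,\dots,G_{n+1}$. ∎

## 6. Why $g_0$ is quadratic

One might expect a Kauffman-type relation at node $0$, expressing $e_0$ as a quadratic polynomial in $g_0$. This is already impossible for $n=2$.

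**Proposition 7.** *Let $k=\mathbb Q(\delta)$ and $\mathcal O=k[[h]]$. Let $\mathcal B$ be an $\mathcal O$-algebra, free of finite rank, with $\mathcal B/h\mathcal B=\mathrm{Br}(\mathrm B_2)\otimes k$. Let $g_0,g_1,e_0,e_1$ lift the generators. Suppose that:*

- *$g_0g_1g_0g_1=g_1g_0g_1g_0$ and $e_0^2\in\mathcal Oe_0$;*
- *$e_1$ is a polynomial in $g_1$ over $k((h))$;*
- *$(g_0-u)(g_0-v)=\lambda e_0$, with $u,v,\lambda\in\mathcal O$ and $u\equiv1$, $v\equiv-1$ modulo $h$.*

*Then $\lambda=0$.*

*Proof.* By Lemma 1, the specialization of $\pi$ identifies the ideal generated by $e_0$ in $\mathcal B/h\mathcal B$ with the span of the nine nonpermutation Brauer diagrams on three strands. This is a $3\times3$ matrix algebra, since its Gram determinant is $(\delta-1)^2(\delta+2)\neq0$. It is therefore a direct factor. On its simple module, $r_0$ acts as $1$ and $e_0$ has rank one.

Lifting a primitive idempotent lifts this module to a $\mathcal B$-module $V$ that is $\mathcal O$-free of rank $3$. The module $V[h^{-1}]$ is simple, because the reduction of $V$ is. On $V$, the element $e_0$ is a unit multiple of a rank-one idempotent, and $g_0-v$ is invertible.

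Suppose $\lambda\ne0$. Then $g_0-u$ and $e_0$ have the same image in $V[h^{-1}]$, a line $\langle w\rangle$. The element $g_1g_0g_1$ commutes with $g_0$, so it preserves this line. But $g_1g_0g_1w\in ug_1^2w+\langle g_1w\rangle$. Hence $\langle w,g_1w\rangle$ is stable under $g_1$, and so under $e_1$. It is also stable under $g_0$ and $e_0$. These four elements generate $\mathcal B$ by Nakayama's lemma, which contradicts simplicity. ∎
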